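\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage[numbers]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\eps}{\epsilon}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\certify}{\textsc{Certify}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\yin}{y^{\mathrm{in}}}
\newcommand{\yout}{y^{\mathrm{out}}}
\DeclareMathOperator{\polylog}{polylog}

\begin{document}

\title{Approximate Vertex Connectivity in Data Streams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The vertex connectivity $\kappa$ of a graph is the least number of nodes whose removal disconnects it. The known single-pass algorithms for computing or closely approximating $\kappa$ store about $\kappa n$ words, which can be as large as the graph. Computing $\kappa$ exactly in $O(n\polylog n)$ space is known to require about $\sqrt n$ passes. We show that approximation avoids both costs. For every $\eps>0$, we find a vertex cut of size at most $(1+\eps)\kappa$ using $O(\eps^{-2}\log^3 n)$ passes and $n\cdot(\eps^{-1}\log n)^{O(1)}$ space, whatever the value of $\kappa$. The stream may contain both insertions and deletions, and the running time is polynomial for fixed $\eps$.

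We first develop a procedure that takes a long list of node bipartitions and either certifies all of them with one sparse subgraph or returns a small vertex cut. Its cost in passes and space depends only on the logarithm of the length of the list. We then combine it with a branching contraction process whose polynomially many branches are never stored.
\end{abstract}

\section{Introduction}

A \emph{vertex cut} of an undirected graph $G=(V,E)$ on $n$ nodes is a set $C\subseteq V$ such that $G-C$ is disconnected. The \emph{vertex connectivity} of $G$ is
\[
\kappa:=\min\{|C| : C \text{ is a vertex cut of } G\},
\]
with the convention that $\kappa=n-1$ for the complete graph. It is the standard measure of how many node failures a network tolerates. When the graph fits in memory, computing $\kappa$ reduces to maximum-flow computations of near-linear total size~\cite{LNPSY21}. In this paper we ask how well $\kappa$ can be approximated when there is room for the nodes but not for the edges.

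\paragraph{Connectivity in Data Streams.}
A \emph{semi-streaming} algorithm reads the edges in a few passes and uses $O(n\polylog n)$ space~\cite{FKMSZ05}. Edge connectivity is well understood in this model, since a cut sparsifier can be built in one pass and gives a $(1+\eps)$-approximation~\cite{AGM12b}. There is no such sparsifier for vertex cuts, because a spanning subgraph of vertex connectivity $k$ has at least $kn/2$ edges.

Work on vertex connectivity has therefore concentrated on space bounds that grow with a given upper bound $k$ on $\kappa$. Sparse certificates give an $\tilde O(kn)$-space algorithm for insertion-only streams~\cite{EGIN97}. For streams with deletions, Guha, McGregor and Tench~\cite{GMT15} obtained a $(1+\eps)$-approximation in $\tilde O(kn/\eps)$ space, and Assadi and Shah~\cite{AS23} obtained the exact value in $\tilde O(kn)$ space. When $\kappa=\Theta(n)$, these bounds are no better than storing the input. For the exact problem a few more passes cannot bring the space down to near-linear: the communication lower bound of Blikstad, Jiang, Mukhopadhyay and Yingchareonthawornchai~\cite{BJMY25} implies that a semi-streaming algorithm needs $\tilde\Omega(\sqrt n)$ passes.

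This leaves open whether $\kappa$ can be approximated within a factor $1+\eps$ in semi-streaming space and polylogarithmically many passes. The best ratio we know how to obtain from earlier work in this regime is $O(\log n)$, by adapting the distributed algorithm of Censor-Hillel, Ghaffari and Kuhn~\cite{CGK14}. One could instead go through $s$--$t$ vertex cuts, but their standard reduction to bipartite matching needs an essentially exact matching. The known semi-streaming algorithms for that take polynomially many passes; see, for example, \cite{AJJST22}. Approximate vertex-capacitated flows can be computed in $n^{o(1)}$ parallel depth~\cite{HJLSW25}, but that algorithm keeps the whole graph in memory.

\paragraph{Computational Model.}
We work in the \emph{dynamic graph stream} model. The node set $V=[n]$ is known. The stream is a sequence of edge insertions and deletions, in arbitrary order, that defines a simple unweighted graph $G$. Space is measured in bits and includes all working memory. The notation $\tilde O$ and $\tilde\Omega$ hides factors of $\polylog n$.

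\subsection{Our Results}

We answer the question positively. Table~\ref{table:summary} compares our bounds with earlier ones.

\begin{theorem}\label{thm:main}
For every $0<\eps<1$ there is a dynamic-stream algorithm that makes $O(\eps^{-2}\log^3 n)$ passes, uses $\tilde O(\eps^{-11}n)$ space, and with probability at least $1-1/n$ either returns a vertex cut of size at most $(1+\eps)\kappa$ or correctly reports that $G$ is complete. It spends $n^{O(1/\eps)}$ time per update and between passes.
\end{theorem}

\begin{table}[t]
\caption{Streaming bounds for vertex connectivity. Here $k$ is a given upper bound on $\kappa$.}
\label{table:summary}
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
Reference & Stream & Passes & Space & Guarantee\\
\hline
\cite{EGIN97} & insertion-only & $1$ & $\tilde O(kn)$ & exact\\
\cite{GMT15} & dynamic & $1$ & $\tilde O(kn/\eps)$ & $1+\eps$\\
\cite{AS23} & dynamic & $1$ & $\tilde O(kn)$ & exact\\
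\cite{BJMY25} & insertion-only & $p$ & $\tilde\Omega(n^{3/2}/p)$ & exact\\
\hline
Theorem~\ref{thm:main} & dynamic & $O(\eps^{-2}\log^3 n)$ & $\tilde O(\eps^{-11}n)$ & $1+\eps$\\
\hline
\end{tabular}
\end{table}

Each pass computes a linear sketch of the edge set. Hence the theorem also gives a two-party protocol with near-linear communication and polylogarithmically many rounds, for constant $\eps$. We have not optimized the exponents. The running time is polynomial only for fixed $\eps$. The theorem concerns global connectivity with unit node weights, and we do not obtain an algorithm for $s$--$t$ vertex cuts.

\subsection{Techniques and Roadmap}

Section~\ref{sec:basic} collects two basic tools. One is edge sampling. The other is the fact that, once a bipartition of the nodes is fixed, the cheapest vertex cut along it is a bipartite vertex cover.

Section~\ref{sec:certify} handles many bipartitions at once. The starting point is Clarkson's iterative reweighting~\cite{Clarkson95}, as applied to matching by Assadi~\cite{Assadi24}: solve the problem on a sample, and double the weight of each edge that the solution fails to cover. As in the small-space algorithms for matching~\cite{AG15} and multicut~\cite{ACGMW}, the loop ends either with a packing or with a fractional solution that is rounded in memory. Reweighting guarantees only that each edge is covered in most rounds. That is too weak for cuts, because the errors add up along a long path. Our remedy is to keep the list of bipartitions fixed during a phase and let only their covers change. The average of the bipartitions is then the same in every round, and the error on each edge becomes multiplicative.

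Section~\ref{sec:multipass} shows that polynomially many bipartitions are enough. We grow parts by merging them along certified matchings, in the manner of Bor\r{u}vka's algorithm. Matchings are also used to merge components in~\cite{CGK14}. A merge is safe if its edge avoids a fixed minimum cut. We do not know which merges are safe, so we branch, as in recursive contraction~\cite{KS96} and the approximation scheme for hedge connectivity~\cite{GKP17}. A random coloring reduces the branching to $O(1/\eps)$ bits per step. All branches share the same passes and the same stored edges.

Finally, Section~\ref{sec:lower} records two limits on further improvement.

\section{Basic Tools}\label{sec:basic}

We assume that $n$ is larger than a suitable constant, that $1/\eps$ is an integer, and that $1/n\le\eps\le 1/10$. For smaller $\eps$ the whole graph fits in the allowed space. We prove the ratio $1+10\eps$, and Theorem~\ref{thm:main} follows by rescaling $\eps$. Throughout, $c$ is a sufficiently large constant.

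\subsection{First Tool: Edge Sampling}

\begin{theorem}[Jowhari, Sa\u{g}lam and Tardos~\cite{JST11}]\label{thm:l0}
There is a linear sketch of $O(\log^3 n)$ bits that processes a dynamic stream defining an edge set $F$ and has the following guarantee. Up to total variation distance $n^{-c}$, it returns a uniformly random edge of $F$, or reports that $F$ is empty.
\end{theorem}

We will apply this to subsets $F\subseteq E$ defined by a predicate on node pairs that is fixed before the pass. An update is sent to the sketch exactly when its pair satisfies the predicate. We use polynomially many independent sketches, with an exponent that does not depend on $c$. At a cost of $n^{-3}$ in the failure probability, we may therefore treat all samples as exactly uniform and independent.

\subsection{Second Tool: Covers and Witnesses}

Fix distinct nodes $s$ and $t$, and a set $A\subseteq V$ with $s\in A$ and $t\notin A$. A pair of nodes \emph{crosses} $A$ if exactly one of them is in $A$.

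\begin{definition}
A pair \emph{escapes} $(A,C)$ if it crosses $A$ and has no endpoint in $C$. For $H\subseteq E$, a \emph{cover of $A$ in $H$} is a set $C\subseteq V\setminus\{s,t\}$ such that no edge of $H$ escapes $(A,C)$. Let $\tau_H(A)$ be the minimum size of a cover, with $\tau_H(A)=\infty$ if $st\in H$.
\end{definition}

The value $\tau_H(A)$ can only grow as edges are added to $H$. A large value has a short proof.

\begin{lemma}\label{lem:witness}
If $st\notin H$, then $H$ contains $\tau_H(A)$ edges that cross $A$, no two of which share an endpoint outside $\{s,t\}$. These edges and a minimum cover can be found in polynomial time and $\tilde O(n+|H|)$ space.
\end{lemma}

\begin{proof}
Let $U$ be the set of nodes joined to $s$ or $t$ by a crossing edge of $H$. Since $st\notin H$, the set $U$ avoids $s$ and $t$, and every cover contains $U$. The crossing edges with no endpoint in $U$ also avoid $s$ and $t$, and they form a bipartite graph. By K\H{o}nig's theorem, $\tau_H(A)$ equals $|U|$ plus the size of a maximum matching in this graph. Take that matching, together with one crossing edge from each node of $U$ to $\{s,t\}$. The augmenting-path algorithm gives the time and space bounds.
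\end{proof}

We call this set of edges the \emph{witness} of $A$ in $H$. Ties are broken by a fixed rule, so recomputing a witness or a minimum cover always gives the same result.

\section{Certifying Many Cuts in Small Space}\label{sec:certify}

In this section we are given distinct nodes $s,t$, numbers $1\le k\le\sigma$ that need not be integers, and a list $\calA$ of at most $M$ subsets of $V$, where $2\le M\le n^{O(1/\eps)}$. Every $A\in\calA$ satisfies
\[
s\in A,\qquad t\notin A,\qquad |A|\le\sigma .
\]
Repeated entries are allowed and are counted with multiplicity. The list is too long to store. We assume only that it can be enumerated from data already in memory, without reading the stream. We prove the following theorem.

\begin{theorem}\label{thm:certify}
There is a procedure \certify\ that makes $O(\eps^{-1}\log n\log M)$ passes and draws $O(\eps^{-5}\sigma\log^2 n\log^2(Mn))$ edge samples in total. With probability at least $1-n^{-c+O(1)}$, it returns either
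\begin{enumerate}[(a)]
\item a set $H$ of sampled edges such that $\tau_H(A)\ge k$ for every $A\in\calA$, or
\item a vertex cut of $G$ of size at most $(1+6\eps)k$.
\end{enumerate}
\end{theorem}

\subsection{The Procedure}

Set
\[
T=\left\lceil \frac{4\log_2 n}{\eps}\right\rceil,\qquad
\theta=\frac{\eps^2k}{2\sigma},\qquad
N=\left\lceil \frac{4\,(\ln M+(k+c)\ln(n+1))}{\eps\theta}\right\rceil .
\]
Since $k\ge1$, we have $N=O(\eps^{-3}\sigma\log(Mn))$.

The procedure maintains a set $H\subseteq E$, initially empty. Call $A\in\calA$ \emph{open} if $\tau_H(A)<k$. When no set is open, the procedure returns $H$. Until then it runs \emph{phases} of the following form.

\begin{enumerate}
\item Let $\calO$ be the list of sets that are currently open. Give every pair $e$ of nodes the level $h(e)=0$.
\item For rounds $j=1,\dots,T$:
\begin{enumerate}[(a)]
\item Let $E_i=\{e\in E:h(e)=i\}$ for $0\le i<T$. In one pass, draw $N$ independent uniform edges from each nonempty $E_i$, and add them to $H$.
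\item If at most $|\calO|/2$ sets are now open, end the phase.
\item For each open $A$, let $C_j(A)$ be a minimum cover of $A$ in $H$. Call a pair \emph{heavy in round $j$} if it escapes $(A,C_j(A))$ for at least $\theta|\calO|$ open sets $A$. Increase the level of every heavy pair by one.
\end{enumerate}
\item If the phase has not ended after $T$ rounds, say that it has \emph{stalled}. Return the cut given by Lemma~\ref{lem:round} below.
\end{enumerate}

\subsection{Every Edge Is Rarely Heavy}

The next lemma is the usual sampling argument~\cite{Clarkson95,LMSV11,Assadi24}, applied to all sets of the list at once.

\begin{lemma}\label{lem:sample}
Fix a round and a level $i$, and condition on all earlier rounds. With probability at least $1-n^{-c}$, at most $(\eps/4)|E_i|$ edges of $E_i$ are heavy in this round.
\end{lemma}

\begin{proof}
The set $E_i$ is fixed before the samples are drawn. There are at most $M(n+1)^k$ pairs $(A,C)$ with $A\in\calA$ and $|C|<k$. Suppose that more than $(\eps\theta/4)|E_i|$ edges of $E_i$ escape $(A,C)$. The probability that none of them is sampled is at most
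\[
e^{-\eps\theta N/4}\le M^{-1}(n+1)^{-k-c}.
\]
By the union bound, with probability at least $1-n^{-c}$, every such pair is escaped by a sampled edge.

Assume this holds, and let $A$ be open after the sampling. Then $|C_j(A)|<k$, and no edge of $H$ escapes $(A,C_j(A))$. So at most $(\eps\theta/4)|E_i|$ edges of $E_i$ escape it. Summing over the open sets gives at most $(\eps\theta/4)|E_i||\calO|$ escapes in total. Each heavy edge accounts for at least $\theta|\calO|$ of them.
\end{proof}

For the rest of the section, assume that the conclusion of Lemma~\ref{lem:sample} holds for all rounds and levels.

\begin{lemma}\label{lem:rare}
In a stalled phase, each edge of $G$ is heavy in at most $\eps T$ rounds.
\end{lemma}

\begin{proof}
The sum $\sum_{e\in E}2^{h(e)}$ is at most $n^2$ when the phase starts. In each round at most an $\eps/4$ fraction of every level moves up, so the sum grows by a factor of at most $1+\eps/4$. After $T$ rounds, every $e\in E$ therefore satisfies
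\[
h(e)\le 2\log_2 n+T\log_2(1+\eps/4)\le \frac{\eps T}{2}+\frac{\eps T}{4\ln 2}<\eps T. \qedhere
\]
\end{proof}

\subsection{From a Stalled Phase to a Vertex Cut}

None of the covers $C_j(A)$ need be a vertex cut of $G$. We obtain one by averaging them and applying threshold rounding.

\begin{lemma}\label{lem:round}
From a stalled phase we can compute, without further passes, a set of at most $(1+6\eps)k$ nodes that avoids $s$ and $t$ and separates them in $G$.
\end{lemma}

\begin{proof}
Let $\calS$ be the list of sets that are open after round $T$. Then $|\calS|>|\calO|/2$, and each member of $\calS$ was open in every round of the phase. Choose $A\in\calS$ uniformly at random, and define
\[
x(v)=\Pr[v\in A],\qquad
\yin_j(v)=\Pr[v\in C_j(A)\cap A],\qquad
\yout_j(v)=\Pr[v\in C_j(A)\setminus A].
\]
Note that $x$ does not depend on $j$. Let $\yin$ and $\yout$ be the averages of $\yin_j$ and $\yout_j$ over $j\in[T]$. Both vanish at $s$ and $t$, and
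\begin{equation}\label{eq:sums}
x(s)=1,\qquad x(t)=0,\qquad \sum_v x(v)\le\sigma,\qquad \sum_v\bigl(\yin(v)+\yout(v)\bigr)<k .
\end{equation}

Consider an edge $uv\in E$, in either orientation, and a round $j$ in which it is not heavy. If $u\in A$ and $v\notin A$, then $u\in C_j(A)$, or $v\in C_j(A)$, or the edge escapes $(A,C_j(A))$. The last case occurs for fewer than $\theta|\calO|<2\theta|\calS|$ sets. Hence
\[
x(u)-x(v)-2\theta\le \yin_j(u)+\yout_j(v).
\]
By Lemma~\ref{lem:rare}, this holds for at least $(1-\eps)T$ values of $j$. The left side is the same for all $j$, and the right side is never negative. Averaging gives
\begin{equation}\label{eq:edge}
x(u)-x(v)-2\theta\le\frac{\yin(u)+\yout(v)}{1-\eps}.
\end{equation}

Assign to each node $v$ the interval with endpoints
\[
\lo(v)=x(v)-\frac{\yin(v)}{1-\eps}-2\theta
\qquad\text{and}\qquad
\hi(v)=x(v)+\frac{\yout(v)}{1-\eps}.
\]
Inequality~\eqref{eq:edge} says that $\lo(u)\le\hi(v)$ whenever $uv\in E$. For $\alpha\in(\eps,1-\eps)$, let
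\[
C_\alpha=\{v:\lo(v)\le\alpha\le\hi(v)\}.
\]
The nodes outside $C_\alpha$ fall into the sets $\{v:\lo(v)>\alpha\}$ and $\{v:\hi(v)<\alpha\}$, and no edge joins these two sets. The first contains $s$, since $\lo(s)=1-2\theta\ge1-\eps^2$. The second contains $t$, since $\hi(t)=0$. Thus $C_\alpha$ separates $s$ from $t$.

It remains to bound the size. If $x(v)\le\eps$, the interval of $v$ meets $(\eps,1-\eps)$ in length at most $\yout(v)/(1-\eps)$. By~\eqref{eq:sums}, at most $\sigma/\eps$ nodes have $x(v)>\eps$, and only these contribute the extra length $2\theta$. For a uniformly random $\alpha$ we get
\[
\mathbb{E}\,|C_\alpha|\le\frac{1}{1-2\eps}\left(\frac{k}{1-\eps}+\frac{2\theta\sigma}{\eps}\right)
=\frac{k}{1-2\eps}\left(\frac1{1-\eps}+\eps\right)\le(1+6\eps)k,
\]
using $\eps\le1/10$. There are $O(n)$ distinct sets $C_\alpha$, and we return the smallest.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:certify}]
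A phase that does not stall at least halves the number of open sets, so there are at most $\log_2M+1$ phases. Each phase makes at most $T$ passes, and each pass draws at most $TN$ samples. This gives the stated costs. Lemma~\ref{lem:sample} is applied at most $T^2(\log_2M+1)=n^{O(1)}$ times. If no phase stalls we obtain outcome~(a). Otherwise Lemma~\ref{lem:round} gives outcome~(b).
\end{proof}

\paragraph{Implementation.}
The procedure stores only its samples, labeled by phase and round. The list $\calO$, the covers and the levels are recomputed when needed. To find $h(e)$ for a pair $e$ arriving in the stream, consider each earlier round $j$ of the current phase. Enumerate $\calA$, use the samples drawn up to round $j$ to recompute $C_j(A)$ for each open set, and count the sets for which $e$ escapes. The result depends only on the pair and on earlier passes, so Theorem~\ref{thm:l0} applies. The vectors in Lemma~\ref{lem:round} are obtained by the same enumeration, with $O(n)$ counters of $O(\log(MT))$ bits. Only one set and one cover are held at a time, so parallel calls to \certify\ can share one workspace.

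\section{The Multipass Algorithm}\label{sec:multipass}

In a first pass we compute the degrees and test whether $G$ is connected, using the $\tilde O(n)$-space sketch of Ahn, Guha and McGregor~\cite{AGM12a}. This deals with disconnected and complete graphs. Otherwise let $\delta$ be the minimum degree. The neighborhood of a node of degree $\delta$ is a vertex cut, and we collect it in the next pass.

We then run the algorithm below, in parallel, for every \emph{guess} $k=(1+\eps)^i$ with $1\le k\le\delta$, and return the smallest cut found. Each run either returns a cut of size at most $(1+6\eps)k$ or returns nothing. Call a guess \emph{large} if $k\ge(1+\eps)\kappa$. A large guess satisfies
\begin{equation}\label{eq:slack}
\delta-\kappa\ \ge\ k-\kappa\ \ge\ \eps k/2 .
\end{equation}
We will show that a run with a large guess returns a cut with high probability. For the analysis, fix a minimum vertex cut $C^*$ and a partition of $V\setminus C^*$ into nonempty sets $L$ and $R$ with no edge between them. We use the parameters
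\[
b=\left\lceil\frac{40\ln n}{\eps}\right\rceil,\qquad
q=\frac{64}{\eps},\qquad
\ell=\lceil14\ln n\rceil,\qquad
M=n\,2^{\,b+q\ell}=n^{O(1/\eps)}.
\]

A run explores many partitions of $V$. After $i$ steps, each partition is named by a \emph{seed} $(J_0,J_1,\dots,J_i)$, where $J_0\subseteq[b]$ and $J_1,\dots,J_i\subseteq[q]$. At any step there are at most $M$ parts in total over all seeds.

\subsection{The Initial Partitions}

Draw independent sets $Z_1,\dots,Z_b$, each containing every node independently with probability $1/(2k)$. Abandon the run if $\sum_j|Z_j|>bn/k$. Since $k\le n$, a Chernoff bound shows that this has probability at most $e^{-b/6}\le n^{-6}$. In one pass, for every node $v$ and every $j\in[b]$, store one neighbor $z_j(v)\in Z_j$ of $v$, if there is one. Let $\Gamma(v)$ consist of $v$ and its stored neighbors, so that $|\Gamma(v)|\le b+1$.

For $J_0\subseteq[b]$, call the nodes of $\bigcup_{j\in J_0}Z_j$ \emph{centers}. If $v$ is a center, let $z(v)=v$. Otherwise let $z(v)=z_j(v)$ for the least $j\in J_0$ for which this is defined. If $z(v)$ is undefined for some $v$, discard $J_0$. The partition of the seed $(J_0)$ consists of the stars $\{v:z(v)=u\}$, one for each center $u$. A longer seed keeps the same centers and the same map $z$, and its parts are unions of these stars.

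\begin{definition}
A seed is \emph{consistent} if none of its centers lies in $C^*$ and none of its parts meets both $L$ and $R$.
\end{definition}

In particular, the partition of a consistent seed has at least two parts.

\begin{lemma}\label{lem:start}
For a large guess, with probability at least $1-n^{-3}$, some seed $(J_0)$ is not discarded and is consistent.
\end{lemma}

\begin{proof}
Let $J_0=\{j:Z_j\cap C^*=\emptyset\}$. Each $j$ belongs to $J_0$ with probability at least $1-\kappa/(2k)\ge1/2$. By~\eqref{eq:slack}, each node $v$ has at least $\eps k/2$ neighbors outside $C^*$. So $Z_j$ contains one of them with probability at least $1-e^{-\eps/4}\ge\eps/5$. These two events concern disjoint sets of nodes and are independent. Hence $z(v)$ is undefined with probability at most $(1-\eps/10)^b\le n^{-4}$, and we take a union bound over $v$. No center lies in $C^*$. A star centered in $L$ avoids $R$, and a star centered in $R$ avoids $L$.
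\end{proof}

\subsection{Certifying All Parts}\label{sec:groups}

Steps $i=1,\dots,\ell$ each begin by certifying the parts of all seeds $(J_0,\dots,J_{i-1})$. In each partition, the part containing node $1$ is the \emph{root}. We give every other part $X$ a label $(s,t,r)$, where $s\in X$ and $t\notin X$ are centers of its seed. The labels are chosen so that few distinct ones occur.

Let $\sigma_r=2^rk$, and let the \emph{class} $r\ge0$ of $X$ be the least integer with $|X|\le\sigma_r$. For each class $r\ge1$ that occurs, compute and store a set $W_r$ that meets every non-root part of class $r$ of every seed. These parts have more than $\sigma_r/2$ nodes, so some node lies in at least a $\sigma_r/(2n)$ fraction of those not yet met. The greedy algorithm therefore gives
\begin{equation}\label{eq:hit}
|W_r|\le(2n/\sigma_r)\ln M+1 .
\end{equation}
The label of $X$ is defined as follows, using the map $z$ of its seed.
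\begin{itemize}
\item Let $t=z(1)$.
\item If $r=0$, let $s$ be the least center in $X$.
\item If $r\ge1$, let $s=z(v)$, where $v$ is the least node of $X\cap W_r$.
\end{itemize}
For each label $(s,t,r)$ that occurs, we call \certify\ with $\sigma=\sigma_r$ on the list of parts with that label. All calls share their passes. If some call returns a cut, the run stops and returns it. Otherwise we store the edge set $H$ returned by each call.

\begin{lemma}\label{lem:budget}
In each step, the sum of $\sigma$ over all calls to \certify\ is $O(\eps^{-3}n\log^4n)$.
\end{lemma}

\begin{proof}
Since $t\in\Gamma(1)$, there are at most $b+1$ choices of $t$. In class $0$, the node $s$ lies in $\bigcup_jZ_j$, so this class contributes at most $(b+1)(bn/k)k$. In a class $r\ge1$, the node $s$ lies in $\Gamma(v)$ for some $v\in W_r$. Such a class has $\sigma_r<2n$, so by~\eqref{eq:hit} it contributes at most
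\[
(b+1)^2|W_r|\,\sigma_r\le(b+1)^2\cdot2n(\ln M+1).
\]
There are $O(\log n)$ classes, and both $b$ and $\ln M$ are $O(\eps^{-1}\log n)$.
\end{proof}

\subsection{Merging Parts}

Suppose that no call in step $i$ returned a cut. Consider a non-root part $X$ with label $(s,t,r)$, and let $H$ be the edge set returned for that label. If $st\in H$, call $st$ a \emph{forced} edge of $X$. Otherwise $X$ has a witness with at least $k$ edges, by Lemma~\ref{lem:witness}. For a witness edge $uv$ with $u\in X$ and $v\notin X$, define its \emph{key} to be $v$ if $v\ne t$, and $u$ if $v=t$. A key is never $s$ or $t$, so the edges of one witness have distinct keys.

We now draw and store two fresh random objects, which all seeds share:
\begin{itemize}
\item a set $Y_i$ containing each node independently with probability $p=\min\{1,2/(\eps k)\}$, and
\item an independent, uniformly random coloring $\chi_i:V\to[q]$.
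\end{itemize}
Each seed is extended by every subset $J_i\subseteq[q]$ of \emph{banned} colors. A witness edge is \emph{selected} if its key is in $Y_i$ and neither endpoint has a banned color. Forced edges are always selected. The partition of the extended seed is obtained by merging parts along the selected edges of its own non-root parts. This completes step $i$. If the run has not stopped after $\ell$ steps, it returns nothing.

\begin{lemma}\label{lem:merge}
Suppose the guess is large. Condition on everything before $Y_i$ and $\chi_i$ are drawn, and fix a consistent seed with partition $\calP$. There is a choice of $J_i$, depending on $Y_i$ and $\chi_i$, such that the extended seed is always consistent and its partition $\calP'$ satisfies
\[
\mathbb{E}\bigl[\,|\calP'|-1\,\bigr]\le\tfrac34\,(|\calP|-1).
\]
\end{lemma}

\begin{proof}
We consider only the witnesses of the non-root parts of $\calP$. Let $D$ be the set of nodes of $C^*$ that lie on a witness edge whose key is in $Y_i$, and choose $J_i=\chi_i(D)$.

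We first check consistency. No selected witness edge touches $C^*$, by the choice of $J_i$. No forced edge touches $C^*$, since its endpoints are centers. So each selected edge lies inside $L$ or inside $R$. It joins two parts that both meet $L$ or two parts that both meet $R$. As no part of $\calP$ meets both sets, neither does any part of $\calP'$.

Next we bound $|D|$. Let $u\in C^*$. Then $u$ is not a center, so it differs from the nodes $s$ and $t$ of every label of this seed. If $u$ lies on a witness edge of a part $X$ and is not its key, then $u\in X$. Only one part contains $u$, and $u$ lies on at most one edge of that part's witness. Thus $u\in D$ requires that $Y_i$ contain either $u$ or the key of this one edge. Therefore
\[
\mathbb{E}\,|D|\le2p\kappa\le4/\eps .
\]

Now consider a non-root part $X$ with no forced edge. Each node of $C^*$ lies on at most one edge of its witness. By~\eqref{eq:slack}, at least $\eps k/2$ of these edges avoid $C^*$, and their keys are distinct. With probability at least $1-1/e$, one of these keys is in $Y_i$. Given such a $Y_i$, fix one corresponding edge. The set $D$ is determined by $Y_i$ and contains neither endpoint. So the probability over $\chi_i$ that an endpoint has a banned color is at most $2|D|/q$. Hence $X$ has a selected edge with probability at least
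\[
1-\frac1e-\frac{2\,\mathbb{E}|D|}{q}\ \ge\ 1-\frac1e-\frac18\ >\ \frac12 .
\]
A part with a forced edge always has a selected edge. If $a$ parts have a selected edge, each of them merges with another part, so the number of parts falls by at least $a/2$. Since $\mathbb{E}[a]\ge(|\calP|-1)/2$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:stop}
A run with a large guess returns a cut with probability at least $1-3n^{-3}$.
\end{lemma}

\begin{proof}
Except with probability $n^{-6}+n^{-3}$, the run is not abandoned and Lemma~\ref{lem:start} supplies a consistent seed. Condition on this. Extend the seed in every step as in Lemma~\ref{lem:merge}. Let $\Phi_i$ be its number of non-root parts after step $i$, and let $\Phi_i=0$ if the run has stopped by then. We have $\Phi_0\le n$ and $\mathbb{E}\,\Phi_i\le\frac34\,\mathbb{E}\,\Phi_{i-1}$, so $\mathbb{E}\,\Phi_\ell\le n(3/4)^\ell\le n^{-3}$. If the run never stops, then $\Phi_\ell\ge1$, because a consistent seed has at least two parts. Markov's inequality completes the proof.
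\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\paragraph{Approximation.}
Over all guesses and steps there are polynomially many calls to \certify. For large enough $c$, they all meet the guarantee of Theorem~\ref{thm:certify} with probability at least $1-n^{-3}$. In that case every set returned by a run is a vertex cut.

Let $k$ be the least power of $1+\eps$ that is at least $(1+\eps)\kappa$, so that $k<(1+\eps)^2\kappa$. If $k>\delta$, the stored neighborhood has size less than $(1+\eps)^2\kappa$. Otherwise $k$ is a large guess. By Lemma~\ref{lem:stop}, its run returns a cut, whose size is at most
\[
(1+6\eps)(1+\eps)^2\kappa\le(1+10\eps)\kappa .
\]
The failure probabilities, including those of the sketches, sum to less than $1/n$.

\paragraph{Passes.}
The guesses run in parallel. Each has $\ell$ steps, and each step takes $O(\eps^{-1}\log n\log M)$ passes. As $\log M=O(\eps^{-1}\log n)$, the total is $O(\eps^{-2}\log^3n)$.

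\paragraph{Space.}
A call to \certify\ draws $O(\eps^{-7}\sigma\log^4n)$ samples. By Lemma~\ref{lem:budget}, one step draws $\tilde O(\eps^{-10}n)$ samples. There are $O(\log n)$ steps and $O(\eps^{-1}\log n)$ guesses, so all samples and their sketches take $\tilde O(\eps^{-11}n)$ bits. This dominates the space for the sets $Z_j$, $W_r$ and $Y_i$, the colorings, and the stored neighbors.

No partition is stored. Given a seed, we rebuild its partition from the initial stars, one step at a time. The labels are read off from the stored sets $W_r$, the witnesses from the stored sets $H$, and the selected edges from $Y_i$, $\chi_i$ and $J_i$. This replay does not involve any other seed. It takes polynomial time and a workspace within the same bound. Replaying all seeds in turn enumerates the lists needed by \certify\ and by the greedy construction of the sets $W_r$.

\paragraph{Time.}
Processing an update, or preparing a pass, takes polynomially many such enumerations. Each costs $M\cdot n^{O(1)}=n^{O(1/\eps)}$ time. \qed

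\section{Lower Bounds}\label{sec:lower}

We close with two observations on how far Theorem~\ref{thm:main} can be improved.

First, a polynomial dependence on $1/\eps$ is unavoidable. When the edges are split between two players, computing $\kappa$ exactly requires $\tilde\Omega(n^{3/2})$ bits of randomized communication~\cite{BJMY25}. A $p$-pass algorithm with space $S$ gives a protocol with $O(pS)$ bits, and a $(1+1/n)$-approximation is exact. So the number of passes and the space per node cannot both be $\polylog(n/\eps)$.

Second, the problem is at least as hard as estimating the size of a bipartite matching. The reduction is standard.

\begin{lemma}
A streaming algorithm that approximates $\kappa$ on graphs with $n+2$ nodes yields one that approximates the maximum matching size of $n$-node bipartite graphs with known sides. The ratio, the number of passes and the asymptotic space are unchanged.
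\end{lemma}

\begin{proof}
Add one new node to each side, and make each side a clique. These edges can be generated in every pass. What remains of a clique after deleting nodes is connected or empty. So a vertex cut must cover every edge of the bipartite graph. Conversely, a minimum vertex cover of the bipartite graph separates the two new nodes. By K\H{o}nig's theorem, $\kappa$ equals the maximum matching size.
\end{proof}

\end{document}
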